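\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fH}{\mathfrak H}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
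\title[Large deviations for the LLG equation with white noise]{Large deviations for the stochastic Landau--Lifshitz--Gilbert equation driven by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic Landau--Lifshitz--Gilbert equation on an interval, with a random field that may be as rough as space-time white noise. We first prove that the solutions driven by finitely many Fourier modes converge when the cut-off is removed, up to a possible explosion and without renormalisation. We then establish the small noise large deviations principle in H\"older norms, both for the limit and for cut-offs that depend on the noise intensity at an arbitrary rate. Earlier results required a fixed noise with values in $H^1$. The main tool is a variation of constants formula built on the nonlinear deterministic flow, together with a cancellation in the trace of the second derivative of this flow. As an application we find the exponential rate of magnetisation reversal in a needle of any length.
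\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The magnetisation of a thin ferromagnetic wire $\cO=(0,\ell)$ is a map $u$ from $\cO$ to the unit sphere $\mathbb S^2\subset\R^3$. Its energy and its effective field are
\[
\cE(u)=\frac12\int_\cO\big(|u_x|^2+\beta\,u\cdot f(u)\big)dx,\qquad \cH(u)=u_{xx}-\beta f(u),
\]
where $\beta\ge0$ and $f(u)=(u\cdot f_2)f_2+(u\cdot f_3)f_3$ for given $f_2,f_3\in\R^3$. Fix a damping constant $\alpha>0$ and put $G(u)g=u\times g-\alpha u\times(u\times g)$. The stochastic Landau--Lifshitz--Gilbert (LLG) equation is the Stratonovich equation
\begin{equation}\label{sllg}
\left\{\begin{aligned}
&dM=G(M)\cH(M)\,dt+\sqrt\eps\,G(M)B\circ dW,\\
&M_x|_{\partial\cO}=0,\qquad M(0)=z,
\end{aligned}\right.
\end{equation}
in which $W$ is a cylindrical Wiener process and the operator $B$ describes the spatial correlations.

In the physical theory of thermal activation the random field is white in space and time, so that $B$ is the identity; see \cite{KRV,Maier}. One then expects $M(t)$ to be no more regular than a Brownian path, and the product $G(M)M_{xx}$ has no classical meaning. If only $N$ Fourier modes of the noise are kept, then energy is injected at a rate of order $\eps N^3$ and the Stratonovich correction is of order $\eps N$. Energy estimates therefore do not survive the limit $N\to\infty$.

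Brze\'zniak, Goldys and Jegaraj \cite{BGJ} proved that \eqref{sllg} is well posed and satisfies the Large Deviations Principle (LDP) when the noise consists of three fixed fields of class $H^1$. Gussetti and Hocquet \cite{GH} used rough paths to treat infinite-dimensional, spatially regular noise acting in the precession term on a circle. They point out that it is unclear whether the equation with white noise can be given a meaning. Brze\'zniak, Hausenblas and Li \cite{BHL} studied the deterministic control problem formally attached to white noise, and identified its quasipotential. The closest result known to us is that of Brze\'zniak, Gu and Li \cite{BGL}. For a fixed $H^1$-valued regularisation of white noise on a circle they prove an LDP in $C([0,T];L^2)$, uniformly in the initial datum, and obtain exit time asymptotics. They remove the regularisation only after $\eps$ has been sent to zero.

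For the manifold-valued heat equation, which has no precession term, local solutions with white noise on a circle were constructed by Bruned, Gabriel, Hairer and Zambotti \cite{BGHZ} by means of regularity structures. For semilinear equations with additive noise, large deviations with a vanishing correlation length were studied by Hairer and Weber \cite{HW} and by Cerrai and Debussche \cite{CD}.

\medskip
In this paper we construct the solution of \eqref{sllg} for space-time white noise and prove that it satisfies the LDP with the rate function
\begin{equation}\label{action}
I(u)=\frac1{2(1+\alpha^2)}\int_0^T\!\!\int_\cO\big|u_t-G(u)\cH(u)\big|^2dx\,dt .
\end{equation}
The same LDP holds for the classical solutions driven by $N(\eps)$ modes, \emph{whatever the speed} at which $N(\eps)\to\infty$. The topology is that of $C([0,T];C^\gamma)$, with $\gamma$ arbitrarily close to $\frac12$. We do not prove that the white noise solution is global for fixed $\eps$. We do prove that the probability of an explosion before time $T$ is superexponentially small, so that explosions do not affect the LDP.

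\medskip
The paper is arranged as follows. Section \ref{sec-prelim} describes the admissible noises and collects the facts needed later.

Section \ref{sec-flow} is deterministic and contains the main new estimate. Let $\Phi_s$ be the LLG flow without noise and anisotropy. In Proposition \ref{prop-flow} we bound the trace of the second derivative of $\Phi_s$ along the noise by an integrable function of $s$. The bound is uniform in the cut-off and depends only on the $C^\gamma$ norm of the initial datum, provided $\gamma>\frac13$. We use the complex structure of the sphere, which is known to turn the LLG equation into a complex heat equation; see \cite{Melcher} and, for rough data, \cite{GdL}.

In Section \ref{sec-exist} we apply the It\^o formula to $r\mapsto\Phi_{t-r}(M(r))$. For ordinary stochastic equations this device is known as the It\^o--Alekseev--Gr\"obner formula, or stochastic interpolation \cite{HHJM,DMS}. Here it absorbs all singular products into $\Phi$, and it leads to the existence result, Theorem \ref{thm-exist}.

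The main result, Theorem \ref{thm-ldp}, is proved in Section \ref{sec-ldp} by the weak convergence method of \cite{BD}, which was also used in \cite{BGJ}. It allows the noise and the initial datum to depend on $\eps$, and it contains the LDP of \cite{BGJ} as a special case. In Section \ref{sec-needle} we use it to compute the rate of magnetisation reversal.

\subsection{Notations}
We fix $T>0$ and $\gamma\in(\frac13,\frac12)$. The standard basis of $\R^3$ is $a_1,a_2,a_3$. We write $\LL^p$ and $\HH^k$ for the Lebesgue and Sobolev spaces of $\R^3$-valued functions on $\cO$, and $|\cdot|_p$ for the $L^p$ norm. The full H\"older norm is $|\cdot|_{C^\theta}$, $0\le\theta\le1$. A function on $\cO$ is identified with its even extension to $\mathbb T=\R/2\ell\mathbb Z$. The even elements of $H^2(\mathbb T;\R^3)$ form the domain $\HH^2_N$ of the Neumann Laplacian. We put
\begin{gather*}
\cM=\{z\in\HH^1:|z(x)|=1\text{ for all }x\},\qquad \cM_K=\{z\in\cM:|z|_{C^\gamma}\le K\},\\
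\cX_T=C([0,T];\HH^1)\cap L^2(0,T;\HH^2_N),\qquad \cY_T=H^1(0,T;\LL^2)\cap L^2(0,T;\HH^2_N).
\end{gather*}
The closure of the smooth functions in $C([0,T];C^\gamma(\overline\cO;\R^3))$ is denoted by $\cC_T$. Thus $\cY_T\subset\cX_T\subset\cC_T$. We write $A\lesssim A'$ for $A\le CA'$. Constants may depend on the fixed data of the problem and, unless we say otherwise, on $K$. They never depend on the sequence $b$ introduced below.

\section{Preliminaries}\label{sec-prelim}

\subsection{The noise and the controlled equation}
Let $\mu_k=\pi k/\ell$, $\psi_0=\ell^{-1/2}$ and $\psi_k(x)=(2/\ell)^{1/2}\cos\mu_kx$ for $k\ge1$. Let $\pi_n$ be the projection of $\LL^2$ onto the modes $k\le n$.

We denote by $\cB$ the set of nonincreasing sequences $b=(b_k)_{k\ge0}$ in $[0,1]$, with the topology of pointwise convergence, and by $\cB_0$ the subset of finitely supported sequences. Fix $e_1,\dots,e_m\in\HH^1$, where $m\ge0$. Let $W$ be a cylindrical Wiener process on $\fH=\LL^2\oplus\R^m$, and define $B_b:\fH\to\LL^2$ by
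\[
B_b(\psi_ka_l,0)=b_k\psi_ka_l,\qquad B_b(0,v)=v_1e_1+\dots+v_me_m .
\]
Space-time white noise is the case $b\equiv1$, $m=0$. The noise of \cite{BGJ} is the case $b\equiv0$, $m=3$. We enumerate the fields $b_k\psi_ka_l$ and $e_1,\dots,e_m$ as $(\xi_j)$. By the Bessel inequality, every bounded real-linear map $\Lambda$ from $\LL^2$ to $\mathbb C$ or $\R^3$ satisfies
\begin{equation}\label{bessel}
\sum_j|\Lambda\xi_j|^2\lesssim\|\Lambda\|^2 .
\end{equation}

Put $X_j(u)=G(u)\xi_j$ and $\cA(u)=\alpha u_{xx}+u\times u_{xx}+\alpha|u_x|^2u$. For sphere-valued $u$ we have $\cA(u)=G(u)u_{xx}$. Let $\mathbb B_\rho$ be the closed ball of radius $\rho$ in $L^2(0,T;\fH)$, with the weak topology, and let $\cP_\rho$ be the set of predictable processes with paths in $\mathbb B_\rho$. In It\^o form, equation \eqref{sllg} with a control $h$ reads
\begin{equation}\label{controlled}
\begin{aligned}
dM={}&\Big[\cA(M)+G(M)\big(B_bh-\beta f(M)\big)+\frac\eps2\sum_jDX_j(M)X_j(M)\Big]dt\\
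&+\sqrt\eps\,G(M)B_b\,dW,\qquad M(0)=z .
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Sections 3--6]{BGJ}}]\label{thm-bgj}
Let $b\in\cB_0$, $z\in\cM$, $\eps>0$ and $h\in\cP_\rho$. Then \eqref{controlled} has a pathwise unique sphere-valued adapted solution $M^{\eps,b,z,h}$ with paths in $\cX_T$. It equals $J(W+\eps^{-1/2}\int_0^\cdot h\,dt)$ for a Borel map $J$ that does not depend on $h$.
\end{theorem}

In \cite{BGJ} this is written for three noise fields, but their number plays no role in the proof. We omit the superscript $h$ when $h=0$.

We also need the deterministic equation with an arbitrary square integrable field,
\begin{equation}\label{skeleton}
y_t=\cA(y)+G(y)\big(g-\beta f(y)\big),\qquad y(0)=z .
\end{equation}
Its well-posedness is known \cite{BHL}. We include a short proof that also gives smooth dependence on the data.

\begin{lemma}\label{lem-det}
\begin{enumerate}
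\item For $z\in\cM$ and $g\in L^2(0,T;\LL^2)$, problem \eqref{skeleton} has a unique solution $y_{z,g}\in\cY_T$, and it is sphere-valued. The map $(z,g)\mapsto y_{z,g}$ is bounded on bounded sets. It sends weakly convergent sequences to sequences that converge in $\cC_T$ to the solution with the limiting data.
\item Let $\Phi_s(z)$ be the solution at time $s$ for $g=0$ and $\beta=0$. It is defined for $z$ in an open set $\mathcal U\supset\cM$ of $H^1(\mathbb T;\R^3)$, and $\Phi:\mathcal U\to C([0,T];H^1)$ is smooth. The function $\sup_{s\le T}\|D\Phi_s(z)\|_{L^2\to L^2}$ is locally bounded on $\mathcal U$. If $z_\lambda(x)$ is smooth in $(\lambda,x)$, then $\Phi_s(z_\lambda)(x)$ is smooth in $(\lambda,s,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work on $\mathbb T$, without imposing evenness or the constraint. The two sides of \eqref{skeleton} are continuous polynomial maps of $(y,z,g)$, where $y\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$. The linearisation in $y$ is
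\[
v\mapsto\big(v_t-\alpha v_{xx}-y\times v_{xx}-Qv,\ v(0)\big),\qquad \|Q(\cdot)\|_{H^1\to L^2}\in L^2(0,T).
\]
Testing with $v-v_{xx}$ and using the Gronwall Lemma, we bound $v$ by its image. The bound persists if the terms $y\times v_{xx}$ and $Qv$ are multiplied by a number in $[0,1]$. By the method of continuity, the linearisation is an isomorphism onto $L^2(0,T;L^2)\times H^1$. The difference of two solutions solves a linear equation of the same type, so solutions are unique, and even data give even solutions. By the implicit function theorem, the set of data admitting a solution is open, and the solution is a smooth function of the data.

The function $w=|y|^2-1$ satisfies $w_t=\alpha w_{xx}+2\alpha|y_x|^2w$, so it vanishes if $z\in\cM$. In that case, with $\tau=y_{xx}+|y_x|^2y$,
\begin{equation}\label{energy}
\frac12|y_x(t)|_2^2+\alpha\int_0^t|\tau|_2^2\,dr=\frac12|z_x|_2^2-\int_0^t\big\langle\tau,G(y)(g-\beta f(y))\big\rangle\,dr .
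\end{equation}
Since $\partial_x|y_x|^2=2y_x\cdot\tau$ and $y_x$ vanishes on $\partial\cO$, we also have
\begin{equation}\label{h2}
|y_{xx}|_2^2=|\tau|_2^2+|y_x|_4^4\le|\tau|_2^2+2|y_x|_2^3|\tau|_2 .
\end{equation}
These relations bound $y$ in $\cY_T$. The embedding of $\cY_T$ into $\cC_T\cap L^2(0,T;\HH^1)$ is compact, so we may pass to the limit in \eqref{skeleton} along weakly convergent data. Hence the data admitting a solution form an open and closed subset of the connected set $\cM\times L^2(0,T;\LL^2)$. This subset contains $(z,\beta f(z))$ for constant $z$. Part (1) follows.

For (2), test the linearised equation with $v$ and integrate by parts. This gives
\[
\frac d{ds}|v|_2^2\lesssim(1+|y|_\infty^2)|y_x|_\infty^2|v|_2^2,
\]
and so the $L^2$ bound. Finally, $\Phi$ commutes with translations, and the translates of a smooth function depend smoothly on the shift in $H^1$. This gives smoothness in $(\lambda,x)$, and the equation then gives smoothness in $s$.
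\end{proof}

\subsection{The linearised flow}
For $u\in\mathbb S^2$ let $\Pi_u$ be the orthogonal projection onto $T_u\mathbb S^2$. We make $T_u\mathbb S^2$ a complex line by setting $iV=u\times V$. Then
\[
G(u)=c\,\Pi_u,\qquad c=\alpha+i .
\]
A unit tangent vector identifies $T_u\mathbb S^2$ with $\mathbb C$. The products $X\bar Y\in\mathbb C$ and $X\bar YV\in T_u\mathbb S^2$ do not depend on the choice of this vector. Along a sphere-valued map $u$, the covariant derivative $\nabla=\Pi_u\partial$ commutes with $i$ and obeys the Leibniz rule for these products. For any two variables $s,x$ and any constant $a\in\R^3$,
\[
\nabla_su_x=\nabla_xu_s,\qquad[\nabla_s,\nabla_x]=R(u_s,u_x),\qquad\nabla_x(\Pi_ua)=-(a\cdot u)u_x,
\]
where $R(X,Y)V=(Y\cdot V)X-(X\cdot V)Y=\frac12(X\bar Y-\bar XY)V$.

Let $z\in\cM$ be smooth on $\mathbb T$. We write
\[
u(s)=\Phi_s(z),\qquad q=u_x,\qquad V'=\nabla_xV,\qquad\tau=q',
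\]
so that $u_s=c\tau$. The linearised equation is
\[
\cJ V:=\nabla_sV-c\big(V''+R(V,q)q\big)=0 .
\]
Let $U(s,r)$ be its solution operator from time $r$ to time $s$. On tangent fields $U(s,0)=D\Phi_s(z)$. Note that $\cJ q=0$.

We need two identities. First, suppose that $z$ and a solution $V$ of $\cJ V=0$ depend on a parameter $\lambda$, and put $Y=\partial_\lambda u$. Then $\cJ Y=0$. Commuting $\nabla_\lambda$ with $\cJ$ gives
\[
\cJ\nabla_\lambda V=R(c\tau,Y)V+c\big[(R(Y,q)V)'+R(Y,q)V'+R(V,Y')q+R(V,q)Y'\big].
\]
When the complex formula for $R$ is inserted, the terms containing $\bar Y\tau$ and $\overline{Y'}$ cancel, and we obtain
\begin{equation}\label{second}
\cJ\nabla_\lambda V=\Sigma(Y,V):=c(Y\bar q-\bar Yq)V'+c(V\bar q-\bar Vq)Y'+i\bar\tau YV .
\end{equation}

Second, for a unit vector $a\in\R^3$ define the complex-valued function
\[
V^a=V\,\overline{\Pi_ua}=V\cdot a+i\,V\cdot(u\times a).
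\]
Then $V=\sum_l(\operatorname{Re}V^{a_l})a_l$ and $\partial_xV^a=(V')^a-(a\cdot u)V\bar q$. If $\cJ V=0$, the Leibniz rule gives
\begin{equation}\label{scalar}
(\partial_s-c\partial_x^2)V^a=\cF^a:=c\big(R(V,q)q\big)^a+c(a\cdot q)V\bar q+2(a\cdot u)\big(cV'\bar q+iV\bar\tau\big).
\end{equation}

\subsection{The complex heat semigroup}
The semigroup $P_t=e^{tc\partial_x^2}$ is the convolution on $\R$ with $\kappa_t(y)=(4\pi ct)^{-1/2}e^{-y^2/(4ct)}$. This kernel has Gaussian decay because $\operatorname{Re}c>0$. For periodic $\phi$, $0<t\le1$, $d\in\{0,1\}$ and $1\le p\le\infty$ we therefore have
\begin{equation}\label{heat}
\int_\R|\partial_y^d\kappa_t(y)|\Big(1+\frac{|y|}{\sqrt t}\Big)^2|\phi(x-y)|\,dy\lesssim t^{-\frac d2-\frac1{2p}}|\phi|_p .
\end{equation}
We also use the usual bounds $|\partial_x^dP_t\phi|_p\lesssim t^{-d/2}|\phi|_p$, $|P_t\phi-\phi|_\infty\lesssim t^{1/2}|\phi_x|_\infty$, and $|P_t\phi|_{C^{\theta'}}\lesssim t^{(\theta-\theta')/2}|\phi|_{C^\theta}$ for $0\le\theta\le\theta'\le1$.

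\section{Regularity of the deterministic flow}\label{sec-flow}

For $z\in\cM$ and $b\in\cB_0$ put
\begin{align*}
L_s(z)g&=D\Phi_s(z)[G(z)g],\\
\cT^b_s(z)&=\sum_j\Big(D^2\Phi_s(z)[X_j(z),X_j(z)]+D\Phi_s(z)[DX_j(z)X_j(z)]\Big).
\end{align*}
This section is devoted to the following estimates.

\begin{proposition}\label{prop-flow}
For every $K\ge1$ there are $S\in(0,1]$ and $C>0$ with the following property. Let $0<s\le S$, $0<t\le S-s$, $\theta\in[0,1]$ and $b\in\cB_0$. Then the maps below are bounded by $C$ on $\cM_K$, and are Lipschitz with constant $C$ for the distance $|z-z'|_{C^\gamma}$:
\begin{itemize}
\item[(a)] $\Phi_s$, with values in $C^\gamma$;
\item[(b)] $s^{\frac14+\frac\theta2}L_s$, with values in $\mathcal L(\LL^2,C^\theta)$, and $s^{\frac14+\frac\theta2}t^{-\frac\theta2}(L_{s+t}-L_s)$, with values in $\mathcal L(\LL^2,C^0)$;
\item[(c)] $s^{\frac{1+\gamma}2}\cT^b_s$, with values in $C^\gamma$.
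\end{itemize}
Moreover, if $b^n\in\cB_0$ converge in $\cB$, then for each $s\in(0,S]$, as $n,n'\to\infty$,
\begin{equation}\label{cauchy}
\sup_{z\in\cM_K}\Big(\|L_s(z)(B_{b^n}-B_{b^{n'}})\|_{\fH\to C^0}+|\cT_s^{b^n}(z)-\cT_s^{b^{n'}}(z)|_{C^\gamma}\Big)\to0 .
\end{equation}
\end{proposition}

By Lemma \ref{lem-det} and density, after enlarging $K$, we may assume in this section that $z$, $g$ and $e_1,\dots,e_m$ are smooth on $\mathbb T$. Only the supremum norms of $e_1,\dots,e_m$ will enter the constants. We begin with three lemmas.

\begin{lemma}\label{lem-smooth}
There is $S=S(K)\in(0,1]$ such that, for $z\in\cM_K$ and $0<s\le S$,
\begin{equation}\label{qtau}
|q(s)|_\infty\lesssim s^{\frac{\gamma-1}2},\qquad|\tau(s)|_\infty\lesssim s^{\frac\gamma2-1}.
\end{equation}
If $\cJ V=0$ on $[r,s]\subset[0,S]$, $1\le p\le\infty$ and $\tilde p\in\{p,\infty\}$, then
\begin{equation}\label{prop}
|V(s)|_{\tilde p}+(s-r)^{\frac12}|V'(s)|_{\tilde p}\lesssim(s-r)^{\frac1{2\tilde p}-\frac1{2p}}|V(r)|_p .
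\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $K$. Put
\[
N(S)=\sup_{0<s\le S}\big(s^{\frac{1-\gamma}2}|q(s)|_\infty+s^{1-\frac\gamma2}|\tau(s)|_\infty\big).
\]
Since $u$ is smooth, $N$ is continuous and $N(0+)=0$. In Steps 1 and 2 we assume that $S\le1$ and $N(S)S^{\gamma/2}\le\eta$, where $\eta\le1$ is a small constant, and we write $N=N(S)$.

\emph{Step 1.} We prove \eqref{prop}. The bounds on $q$ and $\tau$ decrease with time, so they remain valid when the origin of time is moved to $r$. We may thus take $r=0$. Since $s^{1/2}|q|\le1$, the quantity $n_p(s)=|V(s)|_p+s^{1/2}|V'(s)|_p$ is comparable to $\sum_l(|V^{a_l}|_p+s^{1/2}|\partial_xV^{a_l}|_p)$. By \eqref{scalar},
\begin{equation}\label{force}
|\cF^a(s)|_p\le CNs^{\frac\gamma2-1}n_p(s).
\end{equation}
The Duhamel formula on $[0,s]$ gives
\[
n_p(s)\le C|V(0)|_p+CN\int_0^s\Big(\frac s{s-t}\Big)^{\frac12}t^{\frac\gamma2-1}n_p(t)\,dt\le C|V(0)|_p+C\eta\sup_{t\le s}n_p(t).
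\]
On $[s/2,s]$ it gives
\[
s^{\frac1{2p}}n_\infty(s)\le Cn_p(s/2)+C\eta\sup_{t\le s}t^{\frac1{2p}}n_\infty(t).
\]
For small $\eta$ the last term in each inequality can be absorbed, and \eqref{prop} follows.

\emph{Step 2.} Fix $(s,x_0)$, and rotate the sphere so that $u(s,x_0)=a_3$. Put $\omega(y)=1+|y-x_0|/\sqrt s$. Integrating $u_s=c\tau$ in time, and then $q(s)$ in space, we get
\begin{equation}\label{osc}
|u(r,y)-a_3|\le CNs^{\frac\gamma2}\omega(y),\qquad0\le r\le s,\ y\in\R .
\end{equation}
Let $w=u_1+iu_2$. We have $u_s=\alpha\tau+u\times\tau$, $u_{xx}=\tau-|q|^2u$ and $a_3\times\tau=(-\tau_2,\tau_1,0)$. Hence, at time $r\le s$,
\[
|w_s-cw_{xx}|\le C\big(|u-a_3||\tau|+|q|^2\big)\le CN^2s^{\frac\gamma2}r^{\frac\gamma2-1}\omega .
\]
The Duhamel formula and \eqref{heat} yield
\[
|q(s,x_0)|=|w_x(s,x_0)|\le Cs^{\frac{\gamma-1}2}\big(K+N^2s^{\frac\gamma2}\big).
\]
Step 1 applied to $V=q$ gives $|\tau(s)|_\infty\le Cs^{-1/2}|q(s/2)|_\infty$. Therefore $N\le C_0(K+\eta N)$. After decreasing $\eta$ we obtain $N\le2C_0K$.

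\emph{Step 3.} Choose $S\le1$ with $2C_0KS^{\gamma/2}<\eta$. By Step 2, the continuous function $N(s)s^{\gamma/2}$ cannot reach the value $\eta$ on $(0,S]$. This proves the lemma.
\end{proof}

To obtain Lipschitz bounds, we let $z=z_\lambda\in\cM_K$ depend smoothly on a real parameter, with $|\partial_\lambda z|_{C^\gamma}\lesssim1$. For any norm $|\cdot|$ we write $\tn F=|F|+|\partial_\lambda F|$. The notation
\[
F\preceq A\quad\text{means}\quad|F|+|\partial_\lambda F|\lesssim A .
\]
Such relations can be multiplied.

\begin{lemma}\label{lem-param}
On $(0,S]$ we have $\tn{u(s)}_{C^\gamma}\lesssim1$. Estimates \eqref{qtau} and \eqref{prop} hold with $\tn\cdot$ in place of $|\cdot|$, and so does \eqref{force} with $N\lesssim1$. Moreover, for $\theta\in[0,1]$,
\begin{equation}\label{holder}
\tn{U(s,r)V}_{C^\theta}\lesssim(s-r)^{-\frac1{2p}-\frac\theta2}\tn V_p .
\end{equation}
\end{lemma}

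\begin{proof}
By \eqref{qtau} we have $|u(s)-z|_\infty\lesssim s^{\gamma/2}$. This bounds the $\gamma$-H\"older quotients of $u(s)$ at distances larger than $\sqrt s$. The estimate on $q$ bounds them at smaller distances.

Let $Y=\partial_\lambda u$. By \eqref{prop} we have $|Y|+s^{1/2}|Y'|\lesssim1$. So the right side of \eqref{scalar} for $Y$ is $O(s^{\gamma/2-1})$. Since $|Y^a(0)|_{C^\gamma}\lesssim1$, the Duhamel formula gives
\[
|Y(s)|_{C^\gamma}\lesssim1,\qquad|\partial_xY(s)|_\infty\lesssim s^{\frac{\gamma-1}2}.
\]
This proves the claims about $u$ and $q$. For tangent fields $\partial_\lambda V=\nabla_\lambda V-(V\cdot Y)u$, so we may use $\nabla_\lambda$ instead of $\partial_\lambda$ in $\tn V_p$.

If $\cJ V=0$, then by \eqref{second}
\[
\nabla_\lambda V(s)=U(s,r)\nabla_\lambda V(r)+\int_r^sU(s,t)\Sigma(Y,V)(t)\,dt .
\]
By Lemma \ref{lem-smooth},
\[
|\Sigma(Y,V)(t)|_{\tilde p}\lesssim(t-r)^{\frac\gamma2-1+\frac1{2\tilde p}-\frac1{2p}}|V(r)|_p .
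\]
We apply \eqref{prop} under the integral, starting from $L^p$ on the first half of $[r,s]$ and from $L^{\tilde p}$ on the second half. Since $\nabla_\lambda(V')=(\nabla_\lambda V)'+R(Y,q)V$, this gives \eqref{prop} for $\tn\cdot$.

Taking $V=q$ and $r=s/2$ gives the bound on $\tn\tau_\infty$. The bound on $\tn{\cF^a}_p$ now follows from \eqref{scalar}. Finally, \eqref{holder} follows from $\partial_xV=V'-(V\cdot q)u$ and interpolation between $C^0$ and $C^1$.
\end{proof}

The next lemma is the key step. Put $V_j(s)=L_s(z)\xi_j$ and
\begin{equation}\label{gamma}
\Gamma=\sum_j\Sigma(V_j,V_j)=2c\,\bar q\sum_jV_jV_j'-2c\,q\sum_j\bar V_jV_j'+i\bar\tau\sum_jV_j^2 .
\end{equation}
A direct use of \eqref{bessel} and \eqref{prop} gives only $|\Gamma(s)|\lesssim s^{(\gamma-3)/2}$, which is not integrable. However, the positive sum $\sum_j|V_j|^2$ does not occur in \eqref{gamma}, and in each of the three sums that do occur we can gain a factor $s^\gamma$. The resulting bound is integrable exactly when $\gamma>\frac13$.

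\begin{lemma}\label{lem-cancel}
For $b\in\cB_0$ and $0<s\le S$ we have $\tn{\Gamma(s)}_1\lesssim s^{\frac32(\gamma-1)}$.
\end{lemma}

\begin{proof}
If $\xi_j$ is one of $e_1,\dots,e_m$, then Lemma \ref{lem-param} with $p=\infty$ gives $\Sigma(V_j,V_j)\preceq s^{\gamma/2-1}\le s^{3(\gamma-1)/2}$. We may therefore assume that $m=0$.

\emph{Step 1. Choice of coordinates.} For each $k$, the sum over $l$ of a quadratic expression in $\psi_ka_l$ does not depend on the orthonormal basis $(a_l)$. Hence replacing $z$ by $Oz$, with $O\in SO(3)$, replaces $\Gamma$ by $O\Gamma$.

Fix $(s,x_0)$. Since $|\partial_\lambda u|\lesssim1$, we can choose, locally in $\lambda$, rotations $O_\lambda\preceq1$ with $O_\lambda u(s,x_0)=a_3$. We may thus assume that $u(s,x_0)=a_3$ for all $\lambda$. With $\omega$ as before, the argument for \eqref{osc} and Lemma \ref{lem-param} give
\begin{equation}\label{osc2}
u(r,y)-a_3\preceq s^{\frac\gamma2}\omega(y),\qquad0\le r\le s .
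\end{equation}
We identify $T_{a_3}\mathbb S^2$ with $\mathbb C$ by means of $a=a_1$. At the point $(s,x_0)$ we then have $V=V^a$ and $V'=\partial_xV^a$.

\emph{Step 2. Expansion of $V=L_\cdot(z)g$.} In components,
\[
V^a(0)=c\big(g\cdot\Pi_za+i\,g\cdot(z\times a)\big)=c\big(\phi_0(g)+\phi_1(g)+\phi_2(g)\big),
\]
where
\begin{gather*}
\phi_0(g)=g_1+ig_2,\qquad\phi_1(g)=-(z_1z_3+iz_2)g_3,\\
\phi_2(g)=-z_1^2g_1-\big(z_1z_2+i(1-z_3)\big)g_2 .
\end{gather*}
Since $1-z_3=\frac12|z-a_3|^2$, estimate \eqref{osc2} shows that $\phi_n(g)\preceq(s^{\gamma/2}\omega)^n|g|$.

The last term of \eqref{scalar} carries the factor $a\cdot u=a\cdot(u-a_3)$, and the other terms are quadratic in $q$. Hence, by \eqref{osc2} and Lemma \ref{lem-param} with $p=\tilde p=2$,
\[
\cF^a(r,y)\preceq s^{\frac\gamma2}r^{\frac\gamma2-1}\omega(y)v(r,y),\qquad0<r\le s,
\]
where $v$ is periodic and $|v(r)|_2\lesssim|g|_2$.

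For $d\in\{0,1\}$ the Duhamel formula gives $\partial_x^dV^a(s,x_0)=\Lambda_d^0g+\Lambda_d^1g+\Lambda_d^2g$, with
\begin{align*}
\Lambda_d^ng&=c\,\partial_x^dP_s\phi_n(g)(x_0),\qquad n=0,1,\\
\Lambda_d^2g&=c\,\partial_x^dP_s\phi_2(g)(x_0)+\int_0^s\partial_x^dP_{s-r}\cF^a(r)(x_0)\,dr .
\end{align*}
We use \eqref{heat} with $p=2$, noting that $\frac d2+\frac14<1$. It gives
\begin{equation}\label{lambda}
\Lambda_d^ng\preceq s^{\frac{n\gamma}2-\frac d2-\frac14}|g|_2,\qquad n=0,1,2 .
\end{equation}

\emph{Step 3. Summation over the noise.} We insert this expansion into the three sums in \eqref{gamma} and sort the products by the pair of upper indices $(n,n')$.

If $n+n'\ge2$, we use \eqref{lambda}, the Cauchy--Schwarz inequality and \eqref{bessel}. The contribution is $\preceq s^{\gamma-1}$ in the first two sums, and $\preceq s^{\gamma-1/2}$ in the third.

If $n+n'=1$, every product vanishes. Indeed, $\phi_0(\psi_ka_3)=0$, while $\phi_1(\psi_ka_1)=\phi_1(\psi_ka_2)=0$.

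It remains to consider $n=n'=0$. In $\sum V_jV_j'$ and $\sum V_j^2$, the terms with $l=1$ and $l=2$ cancel because $1+i^2=0$. In $\sum\bar V_jV_j'$ we obtain $2|c|^2\varrho_s(x_0)$, where
\[
\varrho_s(x)=\sum_kb_k^2e^{-2\alpha\mu_k^2s}\psi_k(x)\partial_x\psi_k(x)=-\frac1\ell\sum_kb_k^2\mu_ke^{-2\alpha\mu_k^2s}\sin(2\mu_kx).
\]
This function does not depend on $\lambda$. Since $q\preceq s^{(\gamma-1)/2}$ and $\tau\preceq s^{\gamma/2-1}$, we conclude that
\[
\Gamma(s,x_0)\preceq s^{\frac32(\gamma-1)}+s^{\frac{\gamma-1}2}|\varrho_s(x_0)| .
\]

\emph{Step 4. The boundary layer.} The sequence $b_k^2\mu_ke^{-2\alpha\mu_k^2s}$ has sum $O(s^{-1})$. Because $b$ is monotone, its total variation is $O(s^{-1/2})$. Summation by parts gives
\[
|\varrho_s(x)|\lesssim\min\big(s^{-1},\,s^{-1/2}|\sin(\pi x/\ell)|^{-1}\big).
\]
Hence $|\varrho_s|_1\lesssim s^{-1/2}\log(2/s)\lesssim s^{\gamma-1}$. Integrating over $x_0$ proves the lemma.
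\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-flow}]
Let $z_0,z_1\in\cM_K$ with $\delta=|z_0-z_1|_{C^\gamma}\le1$. The radial projection of the segment between them is a curve in $\cM_{3K}$ whose velocity is $O(\delta)$ in $C^\gamma$. For $\delta>1$ the Lipschitz estimate follows from boundedness. So, after replacing $K$ by $3K$, it suffices for (a)--(c) to bound the norms $\tn\cdot$.

Part (a) is contained in Lemma \ref{lem-param}. The first half of (b) is \eqref{holder} with $p=2$. For the second half let $V=L_\cdot(z)g$. If $t\le s$, then
\[
V^a(s+t)-V^a(s)=(P_t-1)V^a(s)+\int_s^{s+t}P_{s+t-r}\cF^a(r)\,dr\preceq\big(t^{\frac12}s^{-\frac34}+ts^{-\frac54}\big)|g|_2,
\]
and this is at most $2s^{-1/4}(t/s)^{\theta/2}|g|_2$. If $t>s$, we estimate $V(s+t)$ and $V(s)$ separately.

For (c), observe that the $j$th term of $\cT^b_s(z)$ is the derivative of $V_j(s)$ as $z$ moves along the vector field $X_j$. The corresponding variation of $u$ is $V_j$ itself. The normal part of this term is therefore $-|V_j|^2u$. By \eqref{second}, its tangent part $Z_j$ satisfies
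\[
\cJ Z_j=\Sigma(V_j,V_j),\qquad Z_j(0)=-c^2(\xi_j\cdot z)\Pi_z\xi_j .
\]
Since $\sum_l(a_l\cdot z)\Pi_za_l=\Pi_zz=0$, only $e_1,\dots,e_m$ contribute to $Z^0=\sum_jZ_j(0)$. Thus $Z^0\preceq1$, and
\begin{equation}\label{trace}
\cT_s^b(z)=U(s,0)Z^0+\int_0^sU(s,r)\Gamma(r)\,dr-u(s)\sum_j|V_j(s)|^2 .
\end{equation}
By \eqref{holder} and Lemma \ref{lem-cancel}, the norm $\tn\cdot_{C^\gamma}$ of the first two terms is at most a constant times
\[
s^{-\frac\gamma2}+\int_0^s(s-r)^{-\frac{1+\gamma}2}r^{\frac32(\gamma-1)}dr\lesssim s^{-\frac{1+\gamma}2}.
\]
Here we used $\gamma>\frac13$. By (b) and \eqref{bessel}, the last term of \eqref{trace} is $\preceq s^{-1/2}$, and its $x$-derivative is $\preceq s^{-1}$. Interpolation completes the proof of (c).

To prove \eqref{cauchy}, we first show that for each $s\in(0,S]$
\begin{equation}\label{tail}
\eta_N(s):=\sup_{z\in\cM_K}\|L_s(z)(1-\pi_N)\|_{\LL^2\to C^1}\to0\qquad\text{as }N\to\infty .
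\end{equation}
Let $z_n\in\cM_K$, let $g_n\to0$ weakly with $|g_n|_2\le1$, and put $v_n(r)=L_r(z_n)g_n$. The set $\cM_K$ is precompact in $C^0$, so $v_n^a(0)\to0$ weakly in $L^2$. Hence $P_rv_n^a(0)\to0$ strongly for $r>0$. By \eqref{force}, $\limsup_n|v_n(r)|_2\lesssim r^{\gamma/2}$. By \eqref{holder},
\[
\limsup_n|v_n(s)|_{C^1}\lesssim(s-r)^{-3/4}r^{\gamma/2}.
\]
Letting $r\to0$ proves \eqref{tail}, and with it the first half of \eqref{cauchy}.

By \eqref{bessel}, for every $b$ the modes $k>N$ contribute at most $C(r)\eta_N(r)^2$ to $\Gamma(r)$ in $L^\infty$ and to $u\sum|V_j|^2(r)$ in $C^1$. Each remaining mode contributes $b_k^2$ times a quantity bounded uniformly in $z$. So, for fixed $r$, both expressions are Cauchy along $(b^n)$, uniformly in $z$. The second half of \eqref{cauchy} follows from \eqref{trace}, Lemma \ref{lem-cancel} and dominated convergence.
\end{proof}

\section{The existence of solutions}\label{sec-exist}

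As is customary for singular equations (see for instance \cite{CCHS}), we add a point $\dagger$ that represents explosion. Let $\widehat\cC_T=\cC_T\cup\{\dagger\}$ and $\chi(u)=(1+|u|_{\cC_T})^{-1}$. For $u,v\in\cC_T$ put
\[
\operatorname{dist}(u,v)=\min\big(|u-v|_{\cC_T},\chi(u)+\chi(v)\big),\qquad\operatorname{dist}(u,\dagger)=\chi(u).
\]
Then $\widehat\cC_T$ is a complete separable metric space. It contains $\cC_T$, with its usual topology, as an open subset, and $u_n\to\dagger$ means that $|u_n|_{\cC_T}\to\infty$.

\begin{theorem}\label{thm-exist}
Let $\eps>0$, $z\in\cM$ and $b\in\cB$. There is a $\widehat\cC_T$-valued random variable $M^{\eps,b,z}$ such that $M^{\eps,b^n,z}\to M^{\eps,b,z}$ in probability for every sequence $b^n\in\cB_0$ converging to $b$. Moreover, $\PP(M^{\eps,b,z}=\dagger)\to0$ as $T\to0$.
\end{theorem}

We call $M^{\eps,b,z}$ the solution of \eqref{sllg} with $B=B_b$. It is sphere-valued unless it equals $\dagger$. For $b\in\cB_0$ it is the solution of Theorem \ref{thm-bgj}. The proof rests on a nonlinear version of the mild formulation.

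\begin{lemma}\label{lem-mild}
Let $b\in\cB_0$, $h\in\cP_\rho$ and $M=M^{\eps,b,z,h}$. For $0\le t_0\le t\le T$, almost surely,
\begin{equation}\label{mild}
\begin{aligned}
M(t)={}&\Phi_{t-t_0}(M(t_0))+\int_{t_0}^tL_{t-r}(M(r))\big(B_bh(r)-\beta f(M(r))\big)dr\\
&+\sqrt\eps\int_{t_0}^tL_{t-r}(M(r))B_b\,dW(r)+\frac\eps2\int_{t_0}^t\cT^b_{t-r}(M(r))\,dr .
\end{aligned}
\end{equation}
The same formula with $\eps=0$ holds for $M=y_{z,B_bh}$.
\end{lemma}

\begin{proof}
For smooth $v\in\mathcal U$ we have $\partial_s\Phi_s(v)=D\Phi_s(v)\cA(v)$, since both sides solve the same linearised problem. The process $\pi_nM$ is a semimartingale in a finite-dimensional space of smooth functions. Almost surely $\pi_nM\to M$ in $\cX_T$. The path of $M$ is a compact subset of $\mathcal U$, so the path of $\pi_nM$ lies in $\mathcal U$ for all large $n$.

Apply the finite-dimensional It\^o formula to $r\mapsto\langle\Phi_{t-r}(\pi_nM(r)),\varphi\rangle$, where $\varphi\in\LL^2$, up to the exit time of $\pi_nM$ from $\mathcal U$. The terms containing $\cA$ combine to
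\[
\int_{t_0}^t\big\langle D\Phi_{t-r}(\pi_nM)\big[\pi_n\cA(M)-\cA(\pi_nM)\big],\varphi\big\rangle\,dr .
\]
The expression in square brackets tends to zero in $L^2(0,T;\LL^2)$. By the $L^2$ bound in Lemma \ref{lem-det}(2), the integral tends to zero.

All other coefficients in \eqref{controlled} are $\HH^1$-valued, and only finitely many $\xi_j$ are nonzero. The first two derivatives of $\Phi$ are continuous on $\mathcal U$. Hence the remaining terms converge in probability to those of \eqref{mild}. The proof for $\eps=0$ is the same.
\end{proof}

Fix $\theta_0\in(\gamma,\frac12)$ and $p>3/(\theta_0-\gamma)$, and put $\nu=\frac14-\frac{\theta_0}2>0$.

\begin{lemma}\label{lem-conv}
Let $0<\delta=t_1-t_0\le S$. Let $H_s(r):\fH\to C^1$ be operators that are continuous in $s\in(0,S]$ and predictable in $r$. Suppose that for some random variable $\Xi$ and all $\theta\in[0,1]$
\[
\|H_s(r)\|_{\fH\to C^\theta}+t^{-\frac\theta2}\|H_{s+t}(r)-H_s(r)\|_{\fH\to C^0}\le\Xi\,s^{-\frac14-\frac\theta2}.
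\]
Then $\Psi(t)=\int_{t_0}^tH_{t-r}(r)\,dW(r)$ has a version with
\begin{equation}\label{conv}
\Big\|\sup_{t_0\le t\le t_1}|\Psi(t)|_{C^\gamma}\Big\|_{L^p(\Omega)}\lesssim\delta^\nu\|\Xi\|_{L^p(\Omega)} .
\end{equation}
Suppose in addition that $\Xi\lesssim1$ and $\|H_s(r)\|_{\fH\to C^0}\le\eta(s)$ for a deterministic function $\eta$. Then the left side of \eqref{conv} is also bounded by a constant times a fixed positive power of $\int_0^S\eta^2ds$.
\end{lemma}

\begin{proof}
The increment $\Psi(t,x)-\Psi(t',x')$ is the terminal value of an $\R^3$-valued It\^o integral. Put $\mathsf d=|t-t'|^{1/2}+|x-x'|$. For $\theta<\frac12$, the quadratic variation of this integral is at most
\[
C\Xi^2\Big(\mathsf d^{2\theta}\int_0^\delta s^{-\frac12-\theta}ds+\int_0^{|t-t'|}s^{-\frac12}ds\Big)\le C_\theta\,\Xi^2\,\mathsf d^{2\theta}\delta^{\frac12-\theta}.
\]
Take $\theta=\theta_0$. The Burkholder--Davis--Gundy inequality and the Kolmogorov criterion for the parabolic distance give \eqref{conv}.

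Under the additional assumption, the quadratic variation is also at most $C\int_0^S\eta^2ds$. We interpolate this with the bound above for some $\theta\in(\theta_0,\frac12)$, and conclude in the same way.
\end{proof}

For two processes $M,M'$ starting from $z$, and for $K>|z|_{C^\gamma}$, we put
\begin{gather*}
\sigma=T\wedge\inf\{t:|M(t)|_{C^\gamma}\vee|M'(t)|_{C^\gamma}\ge K\},\\
\mathcal D(t)=\sup_{r\le t\wedge\sigma}|M(r)-M'(r)|_{C^\gamma}\le2K .
\end{gather*}

\begin{lemma}\label{lem-compare}
\begin{enumerate}
\item Let $M=M^{\eps,b,z,h}$ and $M'=y_{z,B_bh}$, where $\eps\le1$, $b\in\cB_0$ and $h\in\cP_\rho$. Then $\|\mathcal D(T)\|_{L^p(\Omega)}\le C(K,\rho)\sqrt\eps$.
\item Let $M=M^{\eps,b^n,z}$ and $M'=M^{\eps,b^{n'},z}$, where $\eps$ is fixed and $b^n\in\cB_0$ converge in $\cB$. Then $\|\mathcal D(T)\|_{L^p(\Omega)}\to0$ as $n,n'\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
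Take an interval $[t_0,t_1]$ of length $\delta\le S$, and subtract the two formulas \eqref{mild} at rational times $t\in[t_0,t_1]$. On the event $\{t\le\sigma\}$ we may insert the factor $1_{\{r\le\sigma\}}$ into all integrals. Proposition \ref{prop-flow} then applies to the integrands. We estimate each difference in $C^\gamma$.

By (a), the first terms differ by at most $C\mathcal D(t_0)$. By (b) and the Cauchy--Schwarz inequality, the second terms differ by at most
\[
C\mathcal D(t_1)\int_{t_0}^t(t-r)^{-\frac14-\frac\gamma2}(1+|h(r)|_\fH)\,dr\le C(1+\rho)\delta^\nu\mathcal D(t_1).
\]

In case (1), the last two terms are present only for $M$. By (b), (c) and Lemma \ref{lem-conv}, their supremum over $t$ is $O(\sqrt\eps)$ in $L^p(\Omega)$.

In case (2), we write
\begin{align*}
L(M)B_{b^n}-L(M')B_{b^{n'}}&=\big(L(M)-L(M')\big)B_{b^n}+L(M')(B_{b^n}-B_{b^{n'}}),\\
\cT^{b^n}(M)-\cT^{b^{n'}}(M')&=\big(\cT^{b^n}(M)-\cT^{b^n}(M')\big)+\big(\cT^{b^n}-\cT^{b^{n'}}\big)(M').
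\end{align*}
The first summands contribute at most $C\delta^\nu\|\mathcal D(t_1)\|_{L^p(\Omega)}$. This follows from Lemma \ref{lem-conv} with $\Xi=C\mathcal D(t_1)$, and from (c). The contribution of the second summands tends to zero, by \eqref{cauchy}, dominated convergence and the last part of Lemma \ref{lem-conv}.

In both cases, since $M$ and $M'$ are continuous in time, we obtain
\[
\|\mathcal D(t_1)\|_{L^p(\Omega)}\le C\|\mathcal D(t_0)\|_{L^p(\Omega)}+C\delta^\nu\|\mathcal D(t_1)\|_{L^p(\Omega)}+\mathrm{err}.
\]
Here $\mathrm{err}\le C\sqrt\eps$ in case (1), and $\mathrm{err}\to0$ in case (2). Choose $\delta$ with $C\delta^\nu\le\frac12$ and iterate over finitely many intervals, starting from $\mathcal D(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
Take $M,M'$ as in Lemma \ref{lem-compare}(2), and suppose that $\mathcal D(T)\le1$. If $\sigma=T$, then $\operatorname{dist}(M,M')\le\mathcal D(T)$. If $\sigma<T$, then both paths have norm at least $K-1$, so $\operatorname{dist}(M,M')\le2/K$. Since $K$ is arbitrary, the sequence $M^{\eps,b^n,z}$ is Cauchy in probability. Interlacing two sequences shows that the limit depends only on $b$.

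For the last claim, choose $K>1+\sup_{s\le1}|\Phi_s(z)|_{C^\gamma}$ and $T\le S(K)$. Use \eqref{mild} with $t_0=0$, up to the time when $|M|_{C^\gamma}$ reaches $K$. By the estimates above, the three integrals are $O(T^\nu)$ in $L^p(\Omega)$, uniformly in time and in $b\in\cB_0$. Hence $\PP(|M^{\eps,b,z}|_{\cC_T}\le K)\ge1-CT^\nu$. The set $\{|u|_{\cC_T}\le K\}$ is closed in $\widehat\cC_T$, so this bound extends to all $b\in\cB$.
\end{proof}

\section{The Large Deviations Principle}\label{sec-ldp}

For $b\in\cB$ and $z\in\cM$ define
\begin{equation}\label{rate}
I_{b,z}(u)=\inf\Big\{\frac12\int_0^T|h|_\fH^2\,dt:\ h\in L^2(0,T;\fH),\ u=y_{z,B_bh}\Big\},
\end{equation}
with $\inf\emptyset=\infty$. In particular $I_{b,z}(\dagger)=\infty$. We can now state the main result of the paper. The speed of every LDP below is $1/\eps$.

\begin{theorem}\label{thm-ldp}
Let $b^\eps\in\cB$ and $z^\eps\in\cM$. Assume that, as $\eps\to0$, $b^\eps\to b$ pointwise and $z^\eps\to z$ weakly in $\HH^1$.
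\begin{enumerate}
\item The laws of $M^{\eps,b^\eps,z^\eps}$ satisfy the LDP on $\widehat\cC_T$ with the good rate function $I_{b,z}$. In particular,
\[
\eps\log\PP(M^{\eps,b^\eps,z^\eps}=\dagger)\to-\infty .
\]
If all $b^\eps$ belong to $\cB_0$, the LDP holds on $\cC_T$.
\item Assume in addition that $z^\eps=z$, $b^\eps\in\cB_0$, $\lim_kb_k=0$ and $\eps\sum_kk^2(b_k^\eps)^2\to0$. Then the LDP holds on $\cX_T$, with the same good rate function.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-cases}
Let $m=0$. The choice $b^\eps\equiv1$ gives space-time white noise. The choice $b_k^\eps=1_{\{k\le N(\eps)\}}$, with any $N(\eps)\to\infty$, gives a Fourier cut-off. The multipliers $b_k^\eps=(1+\delta(\eps)\mu_k^r)^{-1}$, of the type used in \cite{BGL}, are admissible for any $r>0$ and any $\delta(\eps)\to0$. In all three cases $b\equiv1$. Since $G(u)=c\Pi_u$, the rate function is then given by \eqref{action} for sphere-valued $u\in\cY_T$ with $u(0)=z$, and it is infinite otherwise.

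Part (2) with $b^\eps\equiv0$ and $m=3$ is the LDP of \cite{BGJ}. Finally, $\cB$ and the sets $\{z\in\cM:|z|_{\HH^1}\le\rho\}$, with the weak topology, are compact and metrisable. So part (1) implies that the Laplace principle holds uniformly in $b\in\cB$ and in $z$ from bounded subsets of $\cM$.
\end{remark}

The proof uses two lemmas. We state them now and prove them after the theorem.

\begin{lemma}\label{lem-close}
For all $\rho,\eta>0$,
\[
\lim_{\eps\to0}\ \sup\ \PP\big(|M^{\eps,b,z,h}-y_{z,B_bh}|_{\cC_T}>\eta\big)=0,
\]
where the supremum is taken over $b\in\cB_0$, $h\in\cP_\rho$ and $z\in\cM$ with $|z|_{\HH^1}\le\rho$.
\end{lemma}

\begin{lemma}\label{lem-strong}
Let $b^n\to b$ in $\cB$, where $\lim_kb_k=0$, and let $h_n\to h$ in $\mathbb B_\rho$. Let $u_n\in\cX_T$ be sphere-valued and converge in $\cC_T$ to $y=y_{z,B_bh}$. Suppose that $u_n$ satisfies the energy identity \eqref{energy} with $g=B_{b^n}h_n$, up to an error $r_n(t)$ that tends to zero uniformly. Then $u_n\to y$ in $\cX_T$.
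\end{lemma}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm-ldp}]
\emph{Step 1.} Suppose that $b^\eps\in\cB_0$. We verify the hypotheses of Theorem \ref{thm-bd} on $\cC_T$. The maps $J^\eps$ are given by Theorem \ref{thm-bgj}, and $J^0(h)=y_{z,B_bh}$.

Let $\eps_n\to0$ and $h_n\to h$ in $\mathbb B_\rho$. The adjoints $B^*_{b^{\eps_n}}$ converge strongly to $B_b^*$. Hence $g_n=B_{b^{\eps_n}}h_n$ converges weakly to $B_bh$. By Lemma \ref{lem-det},
\begin{equation}\label{detconv}
y_{z^{\eps_n},g_n}\to y_{z,B_bh}\quad\text{in }\cC_T .
\end{equation}
In the same way $J^0$ is continuous on the compact set $\mathbb B_\rho$, which gives condition (i).

Now let $h_n\in\cP_\rho$ converge in law to $h$. By the Skorokhod theorem, \eqref{detconv} holds in law. Together with Lemma \ref{lem-close} this gives condition (ii). So the LDP holds on $\cC_T$, and hence also on $\widehat\cC_T$.

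\emph{Step 2.} Let $b^\eps\in\cB$ be arbitrary. By Theorem \ref{thm-exist} there is $N(\eps)\ge1/\eps$ such that the truncation $\tilde b_k^\eps=b_k^\eps1_{\{k\le N(\eps)\}}$ satisfies
\[
\PP\big(\operatorname{dist}(M^{\eps,b^\eps,z^\eps},M^{\eps,\tilde b^\eps,z^\eps})>\eps\big)\le e^{-1/\eps^2}.
\]
Step 1 puts no restriction on the size of $N(\eps)$, so it applies to $\tilde b^\eps\to b$. The two families are exponentially equivalent. An LDP with a good rate function passes from one such family to the other \cite[Theorem 4.2.13]{DZ}. This proves (1).

\emph{Step 3.} We prove (2). Lemma \ref{lem-strong} with $b^n=b$ and $r_n=0$ shows that $J^0:\mathbb B_\rho\to\cX_T$ is continuous. This gives condition (i) on $\cX_T$.

Let $h_n\in\cP_\rho$ converge in law to $h$, and put $u_n=M^{\eps_n,b^{\eps_n},z,h_n}$. By assumption $\delta_n=\eps_n\sum_j|\xi_j|_{\HH^1}^2\to0$. The It\^o formula for $|\partial_xu_n|_2^2$ gives \eqref{energy} with an error $r_n$ that is a continuous semimartingale. Its drift is bounded by $C\delta_n(1+|\partial_xu_n|_2^2)$. The density of its quadratic variation is bounded by $C\delta_n(1+|\partial_xu_n|_2^2)^2$.

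Until $|r_n|$ reaches $1$, the energy identity and the Young inequality bound $|\partial_xu_n|_2$ by a deterministic constant. Hence $\sup_t|r_n(t)|\to0$ in probability. By Step 1, $(h_n,u_n,r_n)$ converges in law to $(h,y_{z,B_bh},0)$ on $\mathbb B_\rho\times\cC_T\times C([0,T])$. The Skorokhod theorem and Lemma \ref{lem-strong} now give condition (ii) on $\cX_T$.
\end{proof}

\subsection{Proof of the auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem-close}]
By Lemma \ref{lem-det} there is $K=K(\rho)$ such that $|y_{z,B_bh}|_{\cC_T}\le K-1$ for all the data in question. Apply Lemma \ref{lem-compare}(1) with this $K$. If $\mathcal D(T)<1$, then neither process has norm $K$ at time $\sigma$, and so $\sigma=T$. For $\eta<1$ the probability in the lemma is therefore at most $\PP(\mathcal D(T)>\eta)\le C\sqrt\eps/\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-strong}]
Let $\tau_n=\Pi_{u_n}\partial_x^2u_n$ and $\tau=\Pi_yy_{xx}$. By \eqref{energy} and \eqref{h2}, the sequence $u_n$ is bounded in $\cX_T$. Hence $u_n\to y$ in $L^2(0,T;\HH^1)$, and $\tau_n\to\tau$ weakly in $L^2(0,T;\LL^2)$. The functions
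\[
\varphi_n=G(u_n)^*\tau_n=\alpha\partial_x^2u_n+\alpha|\partial_xu_n|^2u_n-\partial_x(u_n\times\partial_xu_n)
\]
are bounded in $L^2(0,T;\LL^2)$. They converge to $\varphi=G(y)^*\tau$ strongly in $L^2(0,T;(\HH^1)^*)$.

Since $b_k\to0$, the operator $B_b$ is compact. Since the sequences $b^n$ are monotone, $B_{b^n}\to B_b$ in norm. It follows that $B_{b^n}^*\varphi_n\to B_b^*\varphi$ strongly in $L^2(0,T;\fH)$. Thus the right side of \eqref{energy} for $u_n$ converges, uniformly in $t$, to the right side for $y$.

Let $t_n\to t$. Then $u_n(t_n)\to y(t)$ weakly in $\HH^1$. Both terms on the left of \eqref{energy} are weakly lower semicontinuous, and their sum converges. Hence each of them converges. This shows that $u_n\to y$ in $C([0,T];\HH^1)$ and that $\tau_n\to\tau$ in $L^2(0,T;\LL^2)$. Finally, $\partial_xu_n$ is bounded in $L^2(0,T;\LL^\infty)$. So $\partial_x^2u_n=\tau_n-|\partial_xu_n|^2u_n$ converges in $L^2(0,T;\LL^2)$.
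\end{proof}

\section{Application to magnetisation reversal in a needle}\label{sec-needle}

Let $\beta>0$ and $f(u)=(0,u_2,u_3)$, so that the energy is minimised by the constant states $\pm a_1$. Let $m=0$, and let $M^\eps=M^{\eps,b^\eps,-a_1}$, where $b_k^\eps\to1$ for every $k$. This includes white noise. Fix $r\in(0,1]$. Reversal by time $T$ is the event that $M^\eps$ belongs to the open set
\[
A_T=\Big\{u\in\cC_T:\ \min_{t\le T}|u(t)-a_1|_\infty<r\Big\}.
\]
For spatially constant noise, a lower bound for the probability of reversal was given in \cite{BGJ}. For white noise we can compute the exponent. Put
\[
\cE_*=\min\Big\{\frac12\int_0^\ell\big(\varphi_x^2+\beta\cos^2\varphi\big)dx:\ \varphi\in H^1(0,\ell),\ \varphi(\ell/2)=0\Big\}.
\]

\begin{proposition}\label{prop-rev}
We have
\[
\lim_{T\to\infty}\liminf_{\eps\to0}\eps\log\PP(M^\eps\in A_T)=\lim_{T\to\infty}\limsup_{\eps\to0}\eps\log\PP(M^\eps\in A_T)=-\frac{2\alpha}{1+\alpha^2}\,\cE_* .
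\]
\end{proposition}

By the Wirtinger inequality, $\cE_*=\beta\ell/2$ exactly when $\beta\ell^2\le\pi^2$. This is the barrier for coherent rotation. For longer needles the barrier is smaller. The test function given by $\sin\varphi=\tanh(\sqrt\beta(x-\ell/2))$ shows that $\cE_*<2\sqrt\beta$, which is the energy of one domain wall on the line.

The role of nonuniform barriers in finite wires was predicted in the physics literature \cite{Maier}. The relation between action and energy used below is the one found in \cite{KRV,BHL}. The scheme of the proof is classical; see \cite{FJL} for a scalar equation.

\begin{proof}
The latitude $\varphi=\arcsin u_1$ satisfies $|\varphi_x|\le|u_x|$, and equality holds for $u^\varphi=(\sin\varphi,\cos\varphi,0)$. Hence
\begin{equation}\label{barrier}
\cE_*=\min\{\cE(u):u\in\cM,\ u_1(\ell/2)=0\}.
\end{equation}
We write $H=\Pi_u\cH(u)$.

\emph{Step 1. The upper bound.} Along $u=y_{-a_1,g}$ we have
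\[
\frac d{dt}\cE(u)=-\alpha|H|_2^2-\langle H,G(u)g\rangle\le\frac{1+\alpha^2}{4\alpha}|g|_2^2 .
\]
If such a path lies in the closure of $A_T$, then $u_1(t,\ell/2)=0$ for some $t$. By \eqref{barrier}, its action is at least $2\alpha\cE_*/(1+\alpha^2)$. Theorem \ref{thm-ldp} gives the upper bound for every $T$.

\emph{Step 2. The only equilibria with energy less than $\cE_*$ are $\pm a_1$.} An equilibrium solves the ordinary differential equation $H=0$ with $u_x(0)=0$. By uniqueness, up to a rotation about $a_1$ it equals $u^\varphi$, where
\begin{equation}\label{pendulum}
\varphi_{xx}=-\beta\sin\varphi\cos\varphi,\qquad\varphi_x(0)=\varphi_x(\ell)=0 .
\end{equation}
If $u\ne\pm a_1$, we may take $|\varphi(0)|<\pi/2$. Extend $\varphi$ to $\R$ as a solution. Since $\varphi_x^2+\beta\sin^2\varphi$ is constant, we have $|\varphi|<\pi/2$ and $\varphi(\cdot+\ell)=\pm\varphi$. Integrating \eqref{pendulum} over a period shows that $\varphi$ has a zero. The energy density is $\ell$-periodic, so we can translate this zero to $\ell/2$ without changing the energy. Therefore $\cE(u)\ge\cE_*$.

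\emph{Step 3. The saddle.} Minimise over $(\ell/2,\ell)$ and reflect oddly about $\ell/2$. This produces a minimiser $\varphi_*$ for $\cE_*$ that solves \eqref{pendulum}. Its second variation is
\[
\mathcal Q(v)=\int_0^\ell\big(v_x^2-\beta v^2\cos2\varphi_*\big)dx,\qquad v\in H^1(0,\ell).
\]
The ground state $v_*$ of this form is strictly positive on $[0,\ell]$. We claim that $\mathcal Q(v_*)<0$. If $\varphi_*=0$, this is clear. Otherwise $\mathcal Q(\partial_x\varphi_*)=0$, and $\partial_x\varphi_*$ is not a ground state because it vanishes at the end points.

For small $\delta>0$, the states $u^\pm=u^{\varphi_*\pm\delta v_*}$ therefore satisfy $\cE(u^\pm)<\cE_*$ and $\pm u^\pm_1(\ell/2)>0$.

\emph{Step 4. The lower bound.} Consider the free flow $u_t=cH$ started at $u^\pm$. The energy decreases, so by \eqref{barrier} the sign of $u_1(\ell/2)$ is preserved. Also $\int_0^\infty|H|_2^2dt<\infty$. By \eqref{h2}, the flow converges in $\HH^1$ to an equilibrium along some sequence of times. By Step 2 this equilibrium is $\pm a_1$.

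The same holds for the flow $u_t=\bar cH$, which is obtained from the first one by the reflection $u_3\mapsto-u_3$. Reverse time in this second flow started at $u^-$. We obtain a path from a point arbitrarily close to $-a_1$ to the point $u^-$. Along it $u_t-cH=-2\alpha H$, so its action \eqref{action} is
\[
\frac{2\alpha^2}{1+\alpha^2}\int|H|_2^2\,dt\le\frac{2\alpha}{1+\alpha^2}\,\cE_* .
\]

Next, an equilibrium $w$ can be joined to a nearby state $w+\phi\in\cM$, in either direction, at a cost that tends to zero with $|\phi|_{\HH^1}$. Indeed, the radial projection of $w+te^{(1-t)\partial_x^2}\phi$, $0\le t\le1$, converges to the constant path $w$ in $\cY_1$. So does its time reversal, and the functional \eqref{action} is continuous on $\cY_1$.

We now join $-a_1$ to the reversed path and follow that path to $u^-$. Then we pass through $u^{\varphi_*}$ to $u^+$, and continue with the free flow. For all large $T$ the resulting path lies in $A_T$. Its action exceeds $2\alpha\cE_*/(1+\alpha^2)$ by an arbitrarily small amount. Theorem \ref{thm-ldp} gives the lower bound.
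\end{proof}

\appendix
\section{The Budhiraja--Dupuis criterion}

We regard $W$ as a continuous process in a Hilbert space $\fH_1$ into which $\fH$ has a Hilbert--Schmidt embedding.

\begin{theorem}[{\cite[Theorem 4.4]{BD}}]\label{thm-bd}
Let $E$ be a Polish space. Let $J^\eps:C([0,T];\fH_1)\to E$ and $J^0:L^2(0,T;\fH)\to E$ be Borel maps. Assume that for every $\rho>0$:
\begin{itemize}
\item[(i)] the set $J^0(\mathbb B_\rho)$ is compact;
\item[(ii)] if $\eps_n\to0$ and $h_n\in\cP_\rho$ converge in law on $\mathbb B_\rho$ to $h$, then $J^{\eps_n}(W+\eps_n^{-1/2}\int_0^\cdot h_n\,dt)$ converges in law to $J^0(h)$.
\end{itemize}
Then the laws of $J^\eps(W)$ satisfy the LDP on $E$ with the good rate function
\[
I(u)=\inf\Big\{\frac12\int_0^T|h|_\fH^2\,dt:\ u=J^0(h)\Big\}.
\]
\end{theorem}

\end{document}
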